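# A short proof that the non-torus set is exponentially small in two degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biasco and Chierchia proved that, for a generic analytic potential $f$ on $\mathbb T^2$, the KAM tori of $\frac12|y|^2+\varepsilon f(x)$ fill every region $r\le|y|\le R$ up to an exponentially small set. We give a short proof that uses only the classical KAM theorem and textbook analysis. It also gives the estimate on every single energy level, for a larger class of potentials and with a better exponent.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and
$$H_\varepsilon(y,x)=\tfrac12|y|^2+\varepsilon f(x),\qquad (y,x)\in\mathbb R^2\times\mathbb T^2 .$$
For $k\in\mathbb Z^2$ write $|k|=|k_1|+|k_2|$. Fix $s>0$, and let $\mathbb B_s$ be the Banach space of real functions $f=\sum_{k\ne0}f_ke^{ik\cdot x}$ with $\|f\|_s=\sup_k|f_k|e^{s|k|}<\infty$.

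A *KAM torus* is an analytic embedded invariant 2-torus on which the flow is analytically conjugate to a Diophantine linear flow. The *non-torus set* consists of the points that lie on no KAM torus. It is a Borel set, because KAM tori with given bounds on the embedding and on the Diophantine constants form a compact family.

**Theorem A (Biasco–Chierchia).** *There is a subset of $\mathbb B_s$, containing an open dense set, such that for every $f$ in it and all $0<r<R$ there are $a,c,\varepsilon_0>0$ with the following property. For $0<\varepsilon<\varepsilon_0$, the non-torus set of $H_\varepsilon$ in $\{r\le|y|\le R\}\times\mathbb T^2$ has measure at most $R^2\exp(-c/\varepsilon^a)$.*

### Previous results

Classical KAM theory gives the bound $O(\sqrt\varepsilon)$ [11, 13]. The exponential bound was conjectured by Arnold, Kozlov and Neishtadt [1, Remark 6.17]. Tori inside a single resonance were studied by Medvedev, Neishtadt and Treschev [10].

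Theorem A was stated in [2], with a sketch of proof. The only complete proof I know is in [3, Corollary 1.2], which gives every $a<1/24$. It builds on the three papers [4, 5, 6]. The theory of [3] also treats three or more degrees of freedom, and [8] outlines an extension to convex Hamiltonians. Neither case is considered here.

### What is new

For a primitive vector $k\in\mathbb Z^2$ put $V_k(\xi)=\sum_{j\neq0}f_{jk}e^{ij\xi}$. Let $\mathcal G_s$ be the set of $f\in\mathbb B_s$ such that

* **(G1)** $\liminf |k|^2e^{s|k|}|f_k|>0$ as $|k|\to\infty$ along primitive vectors;
* **(G2)** every $V_k$ is a Morse function.

These are the conditions of [3, Definition 1.1], and they correspond to (P1) and (P2) in [2]. Both papers also assume distinct critical values, which we do not need.

For $E>\varepsilon\max|f|$, the level $\{H_\varepsilon=E\}$ is parametrized by $x$ and the polar angle $\alpha$ of $y$. Since $dy\,dx=dE\,d\alpha\,dx$, its Liouville measure is $d\alpha\,dx$.

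**Theorem 1.** *The set $\mathcal G_s$ contains an open dense subset of $\mathbb B_s$. For $f\in\mathcal G_s$ and $0<a<1/13$ there is $\varepsilon_0>0$ such that, whenever $0<\varepsilon\le\varepsilon_0E$, the non-torus set in $\{H_\varepsilon=E\}$ has Liouville measure at most $\exp(-(E/\varepsilon)^a)$.*

Theorem A follows by integrating over $E$. If $\varepsilon/r^2$ is small, then $r^2/4\le H_\varepsilon\le R^2$ on $\{r\le|y|\le R\}$, so the non-torus set there has measure at most
$$R^2\exp\big(-(r^2/4\varepsilon)^a\big).$$
This also covers the shrinking radii $r=\varepsilon^{b/2}$, $0<b<1$, of [3, Corollary 1.2].

The main contribution is the proof. We keep the outline of [2, 3]: average, check the twist, apply KAM. The use of (G1), together with averaging at a very small loss of analyticity, also comes from [2, 4]. Three changes make the argument short.

1. **We fix the energy first.** The central difficulty in [2, 3] is a $2\times2$ Hessian determinant whose singular terms compete near separatrices. On an energy level we only need the derivative of one period function $T$. Every close passage by a saddle makes a large *positive* contribution to $T''$, so nothing can cancel.
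2. **We use one kind of zone.** As in Lochak's method [9], Dirichlet's theorem covers the level by resonant zones. In each we apply Neishtadt's one-phase averaging [12]. One compactness argument then handles low and high resonances together.
3. **We use action–angle variables only in a thin tube around one orbit.** Crude polynomial bounds suffice there. No global action–angle theory near separatrices is needed.

### The classical KAM theorem

This is the only result we import beyond textbook analysis.

**KAM theorem** ([7, Theorem 1], a quantitative form of [11, 13]). *There is an absolute constant $B$ with the following property. Let $0<\eta\le\frac12$ and let $Q\subset\mathbb R^2$ be a rectangle with sides at most $1$. Let $\mathcal H_0(I)+\mathcal H_1(I,\varphi)$ be real-analytic on the complex $\eta$-neighbourhood of $Q\times\mathbb T^2$. Suppose that $\|\mathcal H_0''\|\le1/\eta$ and $|\mathcal H_1|\le\delta$ there, and that $|\det\mathcal H_0''|\ge\eta$ on $Q$. Then KAM tori contained in this neighbourhood cover $Q\times\mathbb T^2$ up to measure $\eta^{-B}\sqrt\delta$.*

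In [7] the smallness threshold and the constant in the measure estimate are explicit, and under these hypotheses they are controlled by fixed powers of $\eta$. If $\delta$ exceeds the threshold, the stated bound is trivial for large $B$.

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

## 2. The generic potentials

Suppose $|f_k|\ge\delta|k|^{-2}e^{-s|k|}$. On the strip $|\operatorname{Im}\xi|\le s/4$, the harmonics $|j|\ge2$ of $V_k$ sum to $O(e^{-2s|k|})$. Hence on this strip
$$\frac{V_k(\xi)}{2|f_k|}=\cos(\xi+\arg f_k)+O\big(|k|^2e^{-s|k|}\big),\tag{1}$$
with a constant that depends only on $s$ and an upper bound for $\|f\|_s/\delta$.

**Genericity.** Take $f\in\mathbb B_s$ and $\delta>0$. For each primitive $k$ with $|f_k|<2\delta e^{-s|k|}$, replace $f_k$ by $2\delta e^{-s|k|}$. This moves $f$ by at most $4\delta$. On the open $\delta$-ball about the new function, (G1) holds. By (1), all $V_k$ with $|k|>k_0$ are Morse, with one $k_0$ for the whole ball.

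For each of the finitely many remaining $k$, the Morse condition is open. It is also dense. Indeed, for each $\xi_0$ exactly one pair $(a_1,a_2)$ makes $\xi_0$ a degenerate critical point of $V_k+a_1\cos\xi+a_2\sin\xi$. This pair depends smoothly on $\xi_0$, so such pairs form a null set.

Thus the interior of $\mathcal G_s$ is dense, which is the first assertion of Theorem 1.

**Compactness.** Fix $f\in\mathcal G_s$. Put $A_k=\max_{\mathbb T}|V_k|$ and $U_k=V_k/A_k$. We have $A_k\ge|f_k|$, and $A_k>0$ by (G2). Together with (1), this gives the only facts about $\mathcal G_s$ that we shall use.

**Lemma 2.** *For all primitive $k$ we have $c|k|^{-2}e^{-s|k|}\le A_k\le C$, and $|U_k|\le C$ on $|\operatorname{Im}\xi|\le s/4$. The functions $U_k$ and the translates of the cosine form a compact subset $\mathcal K$ of $C^\infty(\mathbb T)$. It consists of analytic Morse functions bounded by $1$.*

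## 3. The period function

Let $h$ be a Hamiltonian with one degree of freedom. A nonconstant periodic orbit $\gamma$ belongs to a family of such orbits, parametrized by the energy $E$, with period $T(E)$. Call $\gamma$ **$\eta$-good** if
$$|\nabla h|\ge\eta\ \text{ on }\gamma\qquad\text{and}\qquad|T'(h(\gamma))|\ge\eta .$$

**Lemma 3.** *Let $\mathcal A=[-6,6]\times\mathbb T$. There are constants $C,c>0$ and an open set $\mathcal U\subset C^\infty(\mathcal A)$, containing $\frac12p^2+U(\xi)$ for every $U\in\mathcal K$, with the following property. If $h\in\mathcal U$ and $0<\eta<1$, the $\eta$-good orbits of $h$ cover $\{|p|\le4\}$ up to area $C\eta^c$.*

We use the standard sublevel estimate (cf. [14]):

**(S)** If $|\phi^{(j)}|\ge c$ on an interval for some $j\ge1$, then $\{|\phi|<\eta\}$ has length at most $C\eta^{1/j}$ in that interval.

Indeed, a set of length $\ell$ contains $j+1$ points at mutual distances at least $\ell/3j$. The $j$-th divided difference of $\phi$ at these points gives $c\le C\eta\,\ell^{-j}$.

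*Proof of Lemma 3.* By compactness it suffices to treat a neighbourhood of a single $h_*=\frac12p^2+U$. We shrink this neighbourhood finitely many times, and all constants are uniform on it. We may assume that $h_{pp}\ge\frac12$, that $-2\le h\le10$ on $\{|p|\le4\}$, and that $h>11$ on $\partial\mathcal A$.

The critical points of $h$ are nondegenerate saddles and minima, one near each critical point of $h_*$. The Morse lemma gives disjoint charts $(u,v)\in(-d,d)^2$ about them, with $d<\frac12$ fixed, in which
$$h=E_i+uv\qquad\text{or}\qquad h=E_i+\tfrac12(u^2+v^2).$$
The area element is $w\,du\,dv$ with $w\ge c$. The usual construction by completing squares gives charts that depend continuously on $h$ in $C^\infty$ and are analytic when $h=h_*$.

**Step 1.** *There is $d_1>0$ such that $T''\ge1$ for every periodic orbit that meets the square $|u|,|v|<d_1$ of a saddle chart.*

Let $\zeta$ be a fixed bump function in each saddle chart, equal to $1$ near the origin, and let $\zeta=0$ elsewhere. Write
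$$T=\oint(1-\zeta)\,dt+\oint\zeta\,dt.$$

Put $X=\nabla h/|\nabla h|^2$. For any smooth $b$, the integral $\oint b\,dt$ is the flux of $bX$ through the orbit, so the divergence theorem gives
$$\frac d{dE}\oint b\,dt=\oint\operatorname{div}(bX)\,dt.$$
Our orbit avoids the invariant discs $u^2+v^2<d^2$ about the minima. Hence $|\nabla h|\ge c$ wherever it meets the support of $1-\zeta$. Its length is at most $C$, since level curves are graphs, hyperbolas or circles in finitely many charts. Applying the formula twice, we see that $\oint(1-\zeta)\,dt$ has bounded second derivative.

The orbit meets each saddle chart in at most two hyperbolic arcs. Put $e=|E-E_i|>0$. On such an arc $dt=w\,|dv/v|$, so its contribution to $\oint\zeta\,dt$ is
$$S(e)=\int_0^\infty b(e/v,v)\,\frac{dv}v,\qquad b(u,v)=(\zeta w)(\pm u,\pm v).$$
Differentiating and substituting $u=e/v$ gives
$$M(e):=eS'(e)=\int_0^\infty b_u(u,e/u)\,du .$$
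Thus $M(0+)=-w(0,0)$, and $|M'(e)|\le C\int_{e/d}^d du/u\le C|\log e|$ for $e<d^2$. Therefore
$$e^2S''(e)=eM'(e)-M(e)=w(0,0)+O(e|\log e|).$$
So $S''$ is bounded below and tends uniformly to $+\infty$ as $e\to0$. At least one arc of our orbit has $e<d_1^2$, and Step 1 follows.

**Step 2.** *The set $\mathcal E$ of $E\in[-2,10]$ for which $\{h=E\}$ is not a union of $\eta$-good orbits has length at most $C\eta^c$.*

The inequality $|\nabla h|<\eta$ can hold only within $C\eta$ of a critical point. This excludes a set of energies of length at most $C\eta^2$.

It remains to consider $T'$. By compactness of $[-2,10]$, it suffices to treat $E$ in a small interval about a fixed $E_*$. For $(h,E)$ near $(h_*,E_*)$, every component of $\{h=E\}$ lies near one of the finitely many components $\Gamma$ of $\{h_*=E_*\}$. There are three cases.

*(i) $\Gamma$ contains a saddle.* Every $h_*$-orbit in $\Gamma$ tends to a saddle. By continuous dependence and compactness of $\Gamma$, Step 1 applies to all periodic orbits of $h$ near $\Gamma$. Between consecutive critical values of $h$, these orbits form at most two families per saddle. Each family has $T''\ge1$, so it has $|T'|<\eta$ on a set of length at most $2\eta$.

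*(ii) $\Gamma$ is a periodic orbit.* Continue its family of $h_*$-orbits. For librations, raise the energy until a turning point reaches a local maximum of $U$. For rotations, lower it to $\max U$. In both cases the family approaches a saddle. By Step 1, its analytic period function $T_*$ satisfies $T_*''\not\equiv0$.

Hence $T_*^{(j+1)}(E_*)\ne0$ for some $j\ge1$. By continuity, $|T^{(j+1)}(E)|\ge c$ for $(h,E)$ near $(h_*,E_*)$. Apply (S) to $T'$.

*(iii) $\Gamma$ is a minimum.* With $E=E_i+\sigma^2/2$, the period is
$$T=\int_0^{2\pi}w(\sigma\cos\phi,\sigma\sin\phi)\,d\phi.$$
This is a smooth even function of $\sigma\in(-d,d)$ that depends continuously on $h$. For $h=h_*$ it is analytic, and it is nonconstant by the argument in (ii). So $|\partial_\sigma^{j+1}T|\ge c$ near $\sigma=0$, for some $j\ge1$ and all $h$ near $h_*$. Apply (S) to $\partial_\sigma T=\sigma T'(E)$, noting that $|\sigma|<1$ and $dE=\sigma\,d\sigma$.

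**Step 3.** Fix $\xi$ and $\ell>0$. Since $h_{pp}\ge\frac12$, the set $\{p:|h_p|\le\ell\}$ has length at most $4\ell$. On each of the at most two remaining intervals, $\{p:h\in\mathcal E\}$ has length at most $|\mathcal E|/\ell$. Taking $\ell=|\mathcal E|^{1/2}$ shows that $h^{-1}(\mathcal E)$ has area at most $C|\mathcal E|^{1/2}$. ∎

## 4. Reduction and averaging

The scaling $y\mapsto y/\sqrt{2E}$ replaces $(E,\varepsilon)$ by $(\frac12,\varepsilon/2E)$, up to a constant change of time. So we work on the level $H_\varepsilon=\frac12$. Fix $0<a<1/13$ and put
$$N=\lfloor\varepsilon^{-1/13}\rfloor,\qquad L=\varepsilon^{-a},\qquad\theta=e^{-L}.$$
We shall bound the measure of the non-torus set by $\theta^c$. Since $a<1/13$ is arbitrary, this proves Theorem 1.

From now on $\varepsilon$ is small, constants depend only on $f,s,a$, and $o(\cdot)$ refers to $\varepsilon\to0$, uniformly in all other choices. Since $L=o(N)$, for any fixed $c$ and $C$ we have
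$$N^C=o(\theta^{-c}),\qquad 2^{-N}=o(\theta^C).\tag{2}$$

### Isoenergetic reduction

Rotating both $y$ and $x$ by a right angle preserves $\mathcal G_s$. It therefore suffices to treat the sector $y_1\ge|y_2|$. There $|y_2|\le\frac34$ and $y_1\ge\frac12$, and the Liouville measure is $dy_2\,dx/y_1$.

Rename $(y_2,x_2,x_1)$ as $(y,x,t)$. With $t$ as time, the equations of motion on the part $y_1>0$ of the level are Hamilton's equations for
$$F(y,x,t)=-y_1=-\sqrt{1-y^2-2\varepsilon f(t,x)}.$$
We regard such a time-periodic system as a flow in $(y,x,t)$ with $\dot t=1$.

A KAM torus of $F$ is a KAM torus of $H_\varepsilon$. Indeed, in linearizing angles $\vartheta$ the original flow is $\dot\vartheta=\nu/b(\vartheta)$, with $\nu$ Diophantine and $b=1/y_1$. Let $\bar b$ be the mean of $b$, and solve $\nu\cdot\nabla v=b/\bar b-1$ by Fourier series. The map $\vartheta\mapsto\vartheta+v(\vartheta)\nu$ has degree one and Jacobian $b/\bar b>0$. It conjugates the flow to the linear flow with frequency $\nu/\bar b$.

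So it suffices to bound the volume of the non-torus set of $F$ in $\{|y|\le\frac34\}$.

### Zones

Let $F_0(y)=-\sqrt{1-y^2}$. Then $F_0''\ge1$, and $F_0'$ maps $(-1,1)$ onto $\mathbb R$. By Dirichlet's theorem applied to $F_0'(y)$, the interval $|y|\le\frac34$ is covered by the *zones*
$$|y-y_*|\le\rho:=\frac1{nN^2},\qquad F_0'(y_*)=\omega:=\frac mn,\qquad 1\le n\le N^2,\quad\gcd(m,n)=1 .$$
We keep only the zones that meet this interval. They have $|m|\le2n$, so there are $O(N^4)$ of them.

Fix one zone and put $k=(-m,n)$, so that $n\le|k|\le3n$. For real $0\le j\le N$ define the complex domains
$$D_j=\Big\{|y-y_*|<\big(6-\tfrac jN\big)\rho,\quad|\operatorname{Im}x|,\,|\operatorname{Im}t|<s-\big(1+\tfrac jN\big)\tfrac1L\Big\}.$$
On $D_0$ we have $|f|\le\|f\|_s\sum_{l\in\mathbb Z^2}e^{-|l|/L}\le CL^2$. Put $\mu=C_0\varepsilon L^2$, with a suitable constant $C_0$. Then $P_0:=F-F_0$ satisfies
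$$|P_0|\le\mu,\qquad P_0=\frac{\varepsilon f}{\sqrt{1-y^2}}+O(\mu^2)\qquad\text{on }D_0.\tag{3}$$
Put $\kappa=\mu n^2N^4L$. Our choice of $N$ gives
$$\frac\mu{\rho^2}\le C\varepsilon N^{10}=o(1),\qquad\kappa\le C\varepsilon N^{11}=o(1),\tag{4}$$
$$\frac{\kappa\mu L^2}\varepsilon\le C\varepsilon N^4L^9=o(1)\qquad\text{if }n\le L.\tag{5}$$

### Averaging

Write
$$[P](y,x,t)=\frac1{2\pi n}\int_0^{2\pi n}P(y,x+\omega\tau,t+\tau)\,d\tau .$$
This operation keeps exactly the harmonics $e^{ij(nx-mt)}$. In particular $[f]=V_k(nx-mt)$.

**Lemma 4.** *A real-analytic, $t$-periodic canonical change of variables defined on $D_N$ transforms $F$ into $F_0+g+P$, where $g=[g]$ and*
$$|g|\le2\mu,\qquad\Big|g-\frac{\varepsilon[f]}{\sqrt{1-y^2}}\Big|\le C\kappa\mu,\qquad|P|\le2^{-N}\qquad\text{on }D_N.$$
*The image of the real set $\{|y-y_*|\le2\rho\}$ contains the real set $\{|y-y_*|\le\rho\}$.*

*Proof.* Let $J$ be the momentum conjugate to $t$, and put $\mu_j=2^{-j}\mu$. Suppose that after $j<N$ steps the extended Hamiltonian on $D_j$ is
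$$\mathcal F_j=J+F_0+g_j+P_j,\qquad g_j=\sum_{i<j}[P_i],\qquad|P_i|\le\mu_i\quad(i\le j).$$
Define
$$\chi=\frac1{2\pi n}\int_0^{2\pi n}(\tau-\pi n)\,P_j(y,x+\omega\tau,t+\tau)\,d\tau .$$
Then $\chi_t+\omega\chi_x=P_j-[P_j]$, $[\chi]=0$ and $|\chi|\le\pi n\mu_j$.

In passing from $D_i$ to $D_{i+1/3}$, Cauchy's estimates cost a factor $3NL$ for $\partial_x$ and $3N/\rho$ for $\partial_y$. Hence on $D_{j+1/3}$,
$$|\chi_x|\le C2^{-j}\kappa\frac\rho N,\qquad|\chi_y|\le C2^{-j}\frac\kappa{NL},\qquad|(F_0'-\omega)\chi_x|\le C\frac LN\mu_j .$$
Since $\kappa=o(1)$, the Hamiltonian flow $\Phi^\tau$ of $\chi$ maps $D_{j+1}$ into $D_{j+2/3}$ for $|\tau|\le1$. It leaves $t$ fixed.

Write $\{A,\chi\}$ for the derivative of $A$ along this flow. For holomorphic $A(y,x,t)$ and $i\in\{j,j+\frac13\}$, the same estimates give
$$\sup_{D_{i+1/3}}|\{A,\chi\}|\le C2^{-j}\kappa\sup_{D_i}|A|.$$
Therefore, on $D_{j+1/3}$,
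$$\{\mathcal F_j,\chi\}=[P_j]-P_j-(F_0'-\omega)\chi_x+O(\kappa\mu_j).$$
This function is $O(\mu_j)$, so $\{\{\mathcal F_j,\chi\},\chi\}=O(\kappa\mu_j)$ on $D_{j+2/3}$. By Taylor's formula, $\mathcal F_j\circ\Phi^1=J+F_0+g_{j+1}+P_{j+1}$ on $D_{j+1}$, where
$$P_{j+1}=-(F_0'-\omega)\chi_x+O(\kappa\mu_j).$$
Thus $|P_{j+1}|\le C(L/N+\kappa)\mu_j\le\mu_{j+1}$, which closes the induction. Since $[\chi]=0$, we also get $[P_{j+1}]=O(\kappa\mu_j)$.

Take $g=g_N$ and $P=P_N$. Then $g=[P_0]+O(\kappa\mu)$, and the estimates follow from (3) and $\mu\le\kappa$. The flows and their inverses move $y$ by $O(\kappa\rho/N)$ in total, which gives the last assertion. ∎

### The rotating frame

Write $g=G(y,nx-mt)$ and substitute $x=q+\omega t$, with $q\in\mathbb T$ and $t\in\mathbb R/2\pi n\mathbb Z$. This is an $n$-fold covering that locally preserves volume. The new Hamiltonian is
$$h(y,q)+P(y,q+\omega t,t),\qquad h(y,q)=F_0(y)-\omega y+G(y,nq).\tag{6}$$

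KAM tori of (6) project to KAM tori. Indeed, a deck transformation commutes with the flow, so it either moves such a torus off itself or acts on it as a translation. The quotient of a Diophantine linear flow by a finite group of translations is again a Diophantine linear flow.

It remains to bound the volume of the non-torus set of (6) in $\{|y-y_*|\le2\rho\}$.

## 5. Most orbits of the averaged system are good

**Lemma 5.** *Orbits of $h$ that start in $\{|y-y_*|\le2\rho\}$ stay in $\{|y-y_*|\le3\rho\}$. There is a constant $C_1$ such that the $\theta^{C_1}$-good orbits cover $\{|y-y_*|\le2\rho\}$ up to area $C\theta^c$.*

*Proof.* Split $G(y,\xi)=G_0(y)+W(y,\xi)$, where $W$ has zero mean in $\xi$. Put
$$h_0=F_0-\omega y+G_0,\qquad\beta=F_0''(y_*)\in[1,4].$$
By (4) and Cauchy's estimates, $h_0'(y_*)=o(\rho)$, and $h_0''=\beta+o(1)$ on the complex disc $|y-y_*|\le4\rho$. So $h_0$ has a real minimum point $y_0=y_*+o(\rho)$.

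**The width $\lambda$ of the resonance.** Let $s'=s-2/L\ge s/2$. The coefficient $G_j(y)$ of $e^{ij\xi}$ in $G$ is the Fourier coefficient of $g$ with index $jk$. For complex $|y-y_*|<5\rho$, Lemma 4 therefore gives
$$|G_j|\le2\mu e^{-s'|j||k|},\qquad\Big|G_j-\frac{\varepsilon f_{jk}}{\sqrt{1-y^2}}\Big|\le C\kappa\mu\, e^{-s'|j||k|}.\tag{7}$$

If $n>L$, put $\lambda=\theta^{s/4}$. The first bound in (7) gives $|W|\le\lambda^2$ for real $\xi$.

If $n\le L$, put $\lambda^2=\varepsilon A_k/\sqrt{1-y_*^2}$. Here $|k|\le3L$, so $e^{-s'|k|}\le e^6e^{-s|k|}$. By Lemma 2,
$$c\,\varepsilon L^{-2}e^{-s|k|}\le\lambda^2\le C\varepsilon.$$
On $|\operatorname{Im}\xi|\le s/4$, the errors in the second bound of (7) contribute at most $C\kappa\mu e^{-s|k|}$ to $W$. By (5) this is $o(\lambda^2)$. Hence
$$W=\lambda^2\big(U_k(\xi)+o(1)\big)\qquad\text{for }|y-y_*|<5\rho,\quad|\operatorname{Im}\xi|\le s/4.\tag{8}$$

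In both cases $\theta^C\le\lambda=o(\rho)$, and $|W|\le2\lambda^2$ for real $\xi$ and complex $|y-y_*|<5\rho$. Rescale by setting
$$y=y_0+\frac{\lambda p}{\sqrt\beta},\qquad\xi=nq,\qquad h=h_0(y_0)+\lambda^2\hat h(p,\xi).$$
At real points with $|y-y_*|\le4\rho$, Cauchy's estimates give
$$\hat h=(1+o(1))\frac{p^2}2+\frac W{\lambda^2},\qquad\hat h_p=(1+o(1))\,p+o(1),\qquad\hat h_{pp}=1+o(1).\tag{9}$$
Since $\hat h$ is conserved and $\lambda=o(\rho)$, the first assertion of the lemma follows.

**Points with $|p|\ge4$.** By (9), the orbit of such a point stays in $|p|\ge2$, where $\lambda\le|h_y|\le1$ and $h_{yy}\ge\frac12$. It is therefore a closed graph over $q\in\mathbb T$, and
$$T=\int_0^{2\pi}\frac{dq}{|h_y|},\qquad T'=-\int_0^{2\pi}\frac{h_{yy}}{|h_y|^3}\,dq\le-\pi .$$
All these orbits are $\lambda$-good.

**Points with $|p|\le4$.** If $n>L$, this region has area $O(\theta^{s/4})$ and we discard it.

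If $n\le L$, then (8) and $h_0''=\beta+o(1)$ give $\hat h=\frac12p^2+U_k+o(1)$ on a fixed complex neighbourhood of $\mathcal A$, and hence in $C^\infty(\mathcal A)$. Since $\mathcal K$ is compact, $\hat h\in\mathcal U$ for small $\varepsilon$, uniformly in $k$. By Lemma 3, the $\theta$-good orbits of $\hat h$ cover $\{|p|\le4\}$ up to area $C\theta^c$.

Now return to $(y,q)$. Areas are multiplied by $\lambda/\sqrt\beta\le1$, and $|\nabla h|\ge\lambda^2|\nabla\hat h|$. The derivative $T'$ is multiplied by $1/(n\lambda^3\sqrt\beta)\ge1$ for librations, and by $n$ times this factor for rotations. So $\theta$-good orbits of $\hat h$ give $\lambda^2\theta$-good orbits of $h$. ∎

## 6. KAM tori near a good orbit

**Lemma 6.** *There is a constant $C_2$ with the following property. Let $\gamma\subset\{|y-y_*|\le3\rho\}$ be a $\theta^{C_1}$-good orbit of $h$. Then the non-torus points $(y,q,t)$ of (6) with $(y,q)$ within $\theta^{C_2}$ of $\gamma$ have volume at most $\theta^{-C_2}2^{-N/2}$.*

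*Proof.* On the complex $\theta$-neighbourhood of $\gamma$, the function $h$ is holomorphic and bounded by $C$. We shall apply Cauchy's estimates, local existence for holomorphic differential equations, and the inverse function theorem a fixed number of times. Each has constants polynomial in its data. So all radii below are at least $\theta^C$ and all bounds are at most $\theta^{-C}$, with $C$ independent of $\varepsilon$, the zone and $\gamma$.

**A tube around $\gamma$.** Parametrize $\gamma$ by its own time $\tau\in\mathbb R/T_0\mathbb Z$. The vector field $X=\nabla h/(h_y^2+h_q^2)$ is holomorphic and bounded by $\theta^{-C}$ on a complex $\theta^C$-neighbourhood of $\gamma$. Let $\psi(e,\tau)$ be the image of $\gamma(\tau)$ under the time-$e$ flow of $X$.

The map $\psi$ is holomorphic for $|e|,|\operatorname{Im}\tau|<\theta^C$, because its construction involves only short complex times starting from real points of $\gamma$. Since $dh(X)=1$,
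$$h\circ\psi=h(\gamma)+e,\qquad\psi^*(dy\wedge dq)=w(e,\tau)\,de\wedge d\tau,\qquad w(0,\tau)=1 .$$
After increasing $C$ we have $|w-1|\le\frac12$.

On real points $\psi$ is injective: the value of $h$ determines $e$, and flow maps are injective. The real tube thus has area at least $\theta^CT_0$, so $T_0\le\theta^{-C}$. Also $T_0\ge\theta^C$, because $\theta^{C_1}\le|\dot\gamma|\le\theta^{-C}$ and $|\ddot\gamma|\le\theta^{-C}$ prevent the orbit from closing sooner.

**Action–angle variables.** Define
$$T(e)=\int_0^{T_0}w(e,\tau)\,d\tau,\qquad I=\frac1{2\pi}\int_0^eT(e')\,de',\qquad\varphi=\frac{2\pi}{T(e)}\int_0^\tau w(e,\tau')\,d\tau' .$$
On real points, $(e,\tau)\mapsto(I,\varphi)$ is a diffeomorphism of annuli, with $\varphi\in\mathbb T$ and $dI\wedge d\varphi=w\,de\wedge d\tau$. So $(I,\varphi)$ are canonical coordinates.

By the inverse function theorem, $(y,q)$ is a holomorphic function of $(I,\varphi)$ for $|I|,|\operatorname{Im}\varphi|<\theta^C$. The local inverses fit together because they agree at real points.

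In these coordinates $h=h(\gamma)+e(I)$ with $e'=2\pi/T$. Thus $T$ is the period function, and $e''=-4\pi^2T'/T^3$. Since $\gamma$ is good, $|e''(0)|\ge\theta^C$. By Cauchy's estimates, such a bound persists on an interval $|I|\le\theta^{C'}$.

**Applying KAM.** Put $t=nt'$ with $t'\in\mathbb T$, and let $J$ be conjugate to $t'$. Up to an additive constant, the extended Hamiltonian is $J+ne(I)+nP$. Following Poincaré's device of replacing a Hamiltonian by a function of itself, consider
$$\mathcal H=\exp\big(J+ne(I)+nP\big),\qquad\mathcal H_0=\exp\big(J+ne(I)\big)$$
on $Q\times\mathbb T^2$, where $Q=\{|I|\le\theta^{C'},\ 0\le J\le1\}$. A direct computation gives
$$\det\mathcal H_0''=n\,e''(I)\,\mathcal H_0^2 .$$
So the KAM theorem applies with $\eta=\theta^C$ and $\delta=Cn2^{-N}$. The non-torus set of $\mathcal H$ in $Q\times\mathbb T^2$ has measure at most $\theta^{-C}2^{-N/2}$.

Each KAM torus of $\mathcal H$ lies in a level set of $\mathcal H$. This level set is a graph over $(I,\varphi,t')$, and the flow on it is the flow of (6) up to a constant change of time. Hence the torus projects to a KAM torus of (6).

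Consequently, if $(I,\varphi,t')$ is a non-torus point of (6), then $(I,J,\varphi,t')$ is a non-torus point of $\mathcal H$ for every $J\in[0,1]$. So the non-torus set of (6) in $\{|I|\le\theta^{C'}\}$ has volume at most $n\theta^{-C}2^{-N/2}$. By the inverse function theorem, the annulus $\{|I|\le\theta^{C'}\}$ contains the $\theta^{C_2}$-neighbourhood of $\gamma$ if $C_2$ is large enough. ∎

## 7. End of the proof of Theorem 1

Fix a zone. Among the points of $\{|y-y_*|\le2\rho\}$ that lie on $\theta^{C_1}$-good orbits, choose a maximal $\theta^{C_2}$-separated set. It has at most $C\theta^{-2C_2}$ elements, and the discs of radius $\theta^{C_2}$ about them cover all those points.

Apply Lemma 6 to each disc and Lemma 5 to the remaining points. The non-torus set of (6) in $\{|y-y_*|\le2\rho\}$ then has volume at most
$$C\theta^{-3C_2}2^{-N/2}+Cn\theta^c .$$
There are $O(N^4)$ zones in each of the four sectors, and $n\le N^2$. By Section 4 and (2), the non-torus set in $\{H_\varepsilon=\frac12\}$ has Liouville measure at most
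$$CN^4\theta^{-3C_2}2^{-N/2}+CN^6\theta^c\le\theta^{c/2}=\exp\big(-\tfrac c2\,\varepsilon^{-a}\big).$$
This proves Theorem 1, and with it Theorem A. ∎

## References

1. V. I. Arnold, V. V. Kozlov, A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed., Springer, 2006.
2. L. Biasco, L. Chierchia, *On the measure of KAM tori in two degrees of freedom*, Discrete Contin. Dyn. Syst. 40 (2020); arXiv:1912.02463.
3. L. Biasco, L. Chierchia, *Singular KAM theory*, arXiv:2309.17041 (whose numbering we use). Journal version: *Measure of primary and secondary KAM tori in mechanical systems*, Ann. of Math.
4. L. Biasco, L. Chierchia, *On the topology of nearly-integrable Hamiltonians at simple resonances*, Nonlinearity 33 (2020); arXiv:1907.09434.
5. L. Biasco, L. Chierchia, *Complex Arnol'd–Liouville maps*, Regul. Chaotic Dyn. 28 (2023), 395–424.
6. L. Biasco, L. Chierchia, *Global properties of generic real-analytic nearly-integrable Hamiltonian systems*, J. Differential Equations 385 (2024).
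7. L. Biasco, L. Chierchia, *Explicit estimates on the measure of primary KAM tori*, Ann. Mat. Pura Appl. 197 (2018); arXiv:1612.01903.
8. S. Barbieri, L. Biasco, L. Chierchia, D. Zaccaria, *Singular KAM theory for convex Hamiltonian systems*, Regul. Chaotic Dyn. 30 (2025), 538–549.
9. P. Lochak, *Canonical perturbation theory via simultaneous approximation*, Russian Math. Surveys 47:6 (1992), 57–133.
10. A. G. Medvedev, A. I. Neishtadt, D. V. Treschev, *Lagrangian tori near resonances of near-integrable Hamiltonian systems*, Nonlinearity 28 (2015), 2105–2130.
11. A. I. Neishtadt, *Estimates in the Kolmogorov theorem on conservation of conditionally periodic motions*, J. Appl. Math. Mech. 45 (1981), 766–772.
12. A. I. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. 48 (1984), 133–139.
13. J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. 35 (1982), 653–696.
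14. A. S. Pyartli, *Diophantine approximations on submanifolds of Euclidean space*, Funct. Anal. Appl. 3 (1969), 303–306.
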